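# Closed evolution equation of quantum tomograms and its stability for the general linear quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.**

A closed evolution equation is obtained for the tomograms of a driven parametric oscillator under the general linear quantization, and its stability is classified. When the quantization rule is given by a measure, the solution depends on the initial tomogram uniformly continuously if and only if this measure has an atom. The dependence is then Hölder on all states and Lipschitz on pure states, with no restriction on time or energy. The proof rests on a sharp uncertainty principle for characteristic functions of states. Exact exponents are found for two classes of examples.

## 1. Introduction

In [1] quantum dynamics was written as an equation for the symplectic tomogram in the Weyl quantization. Amosov, Man'ko and Orlov [2] extended this equation, for a driven oscillator, to the general linear quantization, which averages the $\theta$-orderings with a weight $Q$. Their equation is not closed, since its right hand side contains all the partial tomograms. Equations for the corresponding Wigner functions were studied further in [3, 4].

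A formal closure is obtained by dividing by Cohen's kernel [5]. However, this kernel vanishes on infinitely many hyperbolas already for the Jordan and Born–Jordan rules. Such zeros are known not to destroy the uniqueness of the reconstructed state [6, 7], and the division by the Born–Jordan kernel was carried out for distributions in [8]. These results are qualitative. To our knowledge, it has not been determined for which $Q$ close initial tomograms remain close.

Our aim is to answer this question for every measure $Q$. Section 3 gives the closed equation and proves uniqueness in the presence of zeros. The main results are the uncertainty principle of Section 4 and the classification of Section 5. Section 6 refines the exponents for particular rules.

## 2. The general linear quantization and its tomograms

Let $Q$ be a finite real measure on $[0,1]$, possibly signed, of total mass one and invariant under $\theta\mapsto1-\theta$. Denote its total variation by $\|Q\|$ and put

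$$g(x)=\int e^{-i(\theta-1/2)x}\,dQ(\theta).\tag{1}$$

This entire function is real and even on $\mathbb R$, with $g(0)=1$ and $|g^{(j)}|\le2^{-j}\|Q\|$ there. The Weyl, Jordan and Born–Jordan rules give $g=1$, $g=\cos(x/2)$ and $g=\sin(x/2)/(x/2)$ respectively.

We write $\|T\|_1$ and $\|T\|_2$ for the trace and Hilbert–Schmidt norms of an operator on $L_2(\mathbb R)$. For $z=(k,\omega)$ put $\kappa(z)=k\omega$ and $D(z)=e^{i(k\hat q+\omega\hat p)}$. The characteristic function

$$\chi_T(z)=\mathrm{Tr}\,TD(z)=\int e^{ikx}\,T(x+\omega/2,\,x-\omega/2)\,dx\tag{2}$$

of a trace class operator is bounded and continuous, and $\int|\chi_T|^2dz=2\pi\|T\|_2^2$.

The partial Wigner function of [2] is
$$W_\theta(q,p)=\frac1{2\pi}\int e^{ipy}\,T(q-\theta y,\,q+(1-\theta)y)\,dy .$$
Its Fourier transform is $e^{-i(\theta-1/2)k\omega}\chi_T$. Therefore the full Wigner function $W_T=\int W_\theta\,dQ$ and its Radon transform, the tomogram $f_T$, are given by

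$$\Lambda_T(z)=\int W_T\,e^{i(kq+\omega p)}dq\,dp=g(k\omega)\chi_T(z),\qquad \int f_T(\xi,\mu,\nu)e^{is\xi}d\xi=\Lambda_T(s\mu,s\nu).\tag{3}$$

In general $f_T$ is a tempered distribution in $\xi$, and we do not assume it to be positive. Tomograms will be compared in the Plancherel norm of the Radon transform:

$$\|f_T\|^2=\int_0^\pi\big\||\partial_\xi|^{1/2}f_T(\cdot,\cos\alpha,\sin\alpha)\big\|^2_{L_2}d\alpha=2\pi\|W_T\|_{L_2}^2=\frac1{2\pi}\int g(k\omega)^2|\chi_T|^2dz.\tag{4}$$

All the estimates below thus apply to Wigner functions as well. Introduce the positive measure on the real line

$$M_T(A)=\frac1{2\pi}\int_{k\omega\in A}|\chi_T(z)|^2dz.\tag{5}$$

Then $\|T\|_2^2=M_T(\mathbb R)$ and $\|f_T\|^2=\int g^2\,dM_T$. Below, $c$ and $C$ are positive constants that may change from line to line.

## 3. Closed evolution equation for the driven oscillator

Take $\hat H=\hat p^2/2+\Omega^2(t)\hat q^2/2-\varphi(t)\hat q$ with continuous real $\Omega^2$ and $\varphi$. Let $x_1,x_2$ solve $\ddot x+\Omega^2x=0$ with the data $(x,\dot x)=(1,0)$ and $(0,1)$ at $t=0$. Let $x_0$ solve $\ddot x+\Omega^2x=\varphi$ with zero data. The Heisenberg equations give, for the state $\rho(t)$,

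$$\chi(t,z)=e^{i(kx_0+\omega\dot x_0)}\chi(0,S_tz),\qquad S_tz=(kx_1+\omega\dot x_1,\ kx_2+\omega\dot x_2),\qquad\det S_t=1.\tag{6}$$

Hence $L\chi=0$, where $L=\partial_t-k\partial_\omega+\Omega^2\omega\partial_k-i\varphi\omega$. For any continuous $\chi$ we have, in the sense of distributions,

$$L(g\chi)=g\,L\chi-(k^2-\Omega^2\omega^2)\,g'\chi,\tag{7}$$

with $g$ and $g'$ evaluated at $k\omega$. The last term is the non-closed term of [2], because $g'\chi$ is the Fourier transform of $\frac i2\int(1-2\theta)W_\theta\,dQ$. Multiplication by $g$ removes it in favour of $\Lambda=g\chi$.

Call a family $f(t)$ *admissible* if it corresponds by (3) to $\Lambda=g(k\omega)\chi(t,z)$ with $\chi$ bounded and continuous.

**Theorem 1.** *The tomogram of $\rho(t)$ satisfies*

$$g(-\mu\nu\partial_\xi^2)\big[\partial_t-\mu\partial_\nu+\Omega^2\nu\partial_\mu+\varphi\nu\partial_\xi\big]f=(\mu^2-\Omega^2\nu^2)\,\partial_\xi^2\,g'(-\mu\nu\partial_\xi^2)f,\tag{8}$$

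*and it is the only admissible solution with the given initial value.*

The equation is understood after the Fourier transform in $\xi$, as an identity of distributions in $(t,\mu,\nu)$ for each $s$.

*Proof.* By (3), equation (8) is equivalent to $gL\Lambda+(k^2-\Omega^2\omega^2)g'\Lambda=0$. By (7), this is $g^2L\chi=0$. So (6) gives a solution.

Conversely, let $g^2L\chi=0$, and write $\chi(t,z)=e^{i(kx_0+\omega\dot x_0)}v(t,S_tz)$. The continuous function $v(t,w)$ is locally constant in $t$ on the open set where $g(\kappa(S_t^{-1}w))\ne0$.

Fix $w$. The function $t\mapsto\kappa(S_t^{-1}w)$ is $C^1$, so its critical values form a null set. The real zeros $a$ of $g$ are isolated and different from $0$. Hence, for almost every $r>0$, none of the numbers $a/r^2$ is a critical value. For such $r$ the line $t\mapsto(t,rw)$ leaves the open set only at isolated times, and so $v(\cdot,rw)$ is constant. By continuity $v$ is independent of $t$ everywhere.

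Finally, $\Lambda(0,\cdot)$ determines $\chi(0,\cdot)$, since $g(k\omega)\neq0$ on a dense set. ∎

The algebra here is that of [5]; what is added is the uniqueness across the zeros. For the Weyl rule, (8) is the equation of [1]. The corresponding equation for the Wigner function is

$$g(-\partial_q\partial_p)\big[\partial_t+p\partial_q+(\varphi-\Omega^2q)\partial_p\big]W=(\partial_q^2-\Omega^2\partial_p^2)\,g'(-\partial_q\partial_p)W.\tag{9}$$

## 4. The characteristic function near hyperbolas

The tomogram loses information where $g(k\omega)$ is small. We now show that no state can concentrate on a thin union of hyperbolas. Call a measurable set $A\subset\mathbb R$ *$\varepsilon$-thin* if $|A\cap[a,a+1]|\le\varepsilon$ for all $a$.

**Theorem 2.** *If $A$ is $\varepsilon$-thin, $0<\varepsilon\le1$, then for every trace class operator $T$*

$$M_T(A)\le14\,\varepsilon\log(e/\varepsilon)\,\|T\|_1^2.\tag{10}$$

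Thin sets of a related kind appear in the Fourier uncertainty principle of [9]. Concentration of the short-time Fourier transform with a fixed window is studied in [10, 11]. For $T=|\psi\rangle\langle\zeta|$, the function $|\chi_T|$ is the modulus of such a transform. The feature of (10) that we need is its uniformity in both $\psi$ and the window $\zeta$.

*Proof.* The quantity $M_T(A)^{1/2}$ is a seminorm in $T$ bounded by $\|T\|_2$. By the singular value decomposition it suffices to take $T=|\psi\rangle\langle\zeta|$ with unit vectors. Then
$$|\chi_T(k,\omega)|=|\hat u_\omega(k)|,\qquad u_\omega(y)=\psi(y+\omega)\overline{\zeta(y)},\qquad \hat u(k)=\int e^{iky}u(y)\,dy.$$

First let $u$ be any function supported in an interval of length $|\omega|>0$. We claim that

$$\frac1{2\pi}\int_{k\omega\in A}|\hat u(k)|^2dk\le2\varepsilon\|u\|^2.\tag{11}$$

After a shift and a dilation, $\omega=1$ and the interval is $[-\frac12,\frac12]$. Then $\|\hat u'\|\le\frac12\|\hat u\|$. As in Gallagher's proof of the large sieve [12],
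$$\sum_{n\in\mathbb Z}\max_{[n,n+1]}|\hat u|^2\le\|\hat u\|^2+2\|\hat u\|\,\|\hat u'\|\le4\pi\|u\|^2,$$
and (11) follows.

The function $u_\omega$ may be spread over many intervals of length $|\omega|$. To control their number, we measure distances by the position distribution of $\psi$. Put $P(x)=\int_{-\infty}^x|\psi|^2$ and $d(x,y)=|P(x)-P(y)|$. The map $P$ sends $|\psi|^2dx$ to Lebesgue measure on $[0,1]$. So for every $y$

$$\int_{d(x,y)<\varepsilon}|\psi(x)|^2dx\le2\varepsilon,\qquad\int_{d(x,y)\ge\varepsilon}\frac{|\psi(x)|^2}{d(x,y)}dx\le2\log\frac1\varepsilon.\tag{12}$$

Split $u_\omega=v_\omega+r_\omega$, where $r_\omega$ is the restriction of $u_\omega$ to the set $d(y+\omega,y)<\varepsilon$. The first inequality in (12) gives $\int\|r_\omega\|^2d\omega\le2\varepsilon$.

For fixed $\omega\neq0$ put $I_j=[j|\omega|,(j+1)|\omega|)$, and let $w_j$ be the integral of $|\psi|^2$ over $I_{j-1}\cup I_j\cup I_{j+1}$. Then $\sum w_j=3$, and $d(y+\omega,y)\le w_j$ for $y\in I_j$. In particular, $v_\omega$ vanishes on $I_j$ if $w_j=0$. By the Cauchy–Schwarz inequality,

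$$\Big(\sum_j\|v_\omega1_{I_j}\|\Big)^2\le3\sum_{w_j>0}\frac{\|v_\omega1_{I_j}\|^2}{w_j}\le3\int\frac{|v_\omega(y)|^2}{d(y+\omega,y)}dy.\tag{13}$$

By the second inequality in (12), the integral of (13) over $\omega$ is at most $6\log(1/\varepsilon)$. Apply (11) to each $v_\omega1_{I_j}$ and the Plancherel formula to $r_\omega$. The triangle inequality then gives
$$M_T(A)^{1/2}\le\sqrt{12\,\varepsilon\log(1/\varepsilon)}+\sqrt{2\varepsilon}.$$
The square of the right hand side is at most $14\varepsilon(1+\log(1/\varepsilon))$. ∎

The order in (10) is sharp. For the ground state of the harmonic oscillator, $M_T$ is the law of the product of two independent standard normal variables. Hence $M_T([-\frac\varepsilon2,\frac\varepsilon2])\sim\pi^{-1}\varepsilon\log(1/\varepsilon)$ as $\varepsilon\to0$.

## 5. Stability of the evolution

For two initial states $\rho,\sigma$ put
$$\delta=\|f_\rho-f_\sigma\|,\qquad\delta(t)=\|f_{\rho(t)}-f_{\sigma(t)}\|.$$
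Unitary evolution preserves the Hilbert–Schmidt norm, so (4) gives

$$\delta(t)\le\|Q\|\,\|\rho-\sigma\|_2.\tag{14}$$

**Lemma 1.** *If $Q$ has an atom, there are an integer $m\ge0$ and $c>0$ such that $\max_{0\le j\le m}|g^{(j)}(x)|\ge c$ for all real $x$.*

*Proof.* Let $Q(\{\theta_0\})\ne0$. As in Wiener's theorem on atoms, dominated convergence gives

$$\frac1{2R}\int_{x-R}^{x+R}g(y)e^{i(\theta_0-1/2)y}dy=\int e^{i(\theta_0-\theta)x}\,\frac{\sin R(\theta-\theta_0)}{R(\theta-\theta_0)}\,dQ(\theta)\longrightarrow Q(\{\theta_0\})\tag{15}$$

as $R\to\infty$, uniformly in $x$. If the lemma were false, there would be points $y_n$ with $|g^{(j)}(y_n)|<1/n$ for all $j\le n$. The Taylor series and the bound $|g^{(j)}|\le\|Q\|$ would then give $g(y_n+\cdot)\to0$ locally uniformly. This contradicts (15). ∎

Let $m$ be the least such integer. For example, $m=0$ for the Weyl rule and $m=1$ for the Jordan rule.

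**Theorem 3.** *Let $Q$ have an atom. There is a constant $C$, depending only on $Q$, such that for all states*

$$\|\rho-\sigma\|_2\le C\big(\delta\log^m(2+1/\delta)\big)^{1/(2m+1)}.\tag{16}$$

*If both states have rank at most $r$, then*

$$\|\rho-\sigma\|_2\le C\,(r\log2r)^m\,\delta.\tag{17}$$

*By (14), the same bounds hold for $\delta(t)$, for all $t$ and for any unitary dynamics.*

*Proof.* Divide the line into intervals of length $c/\|Q\|$, with $c$ from Lemma 1. On each of them $|g^{(j)}|\ge c/2$ for one index $j\le m$.

We use the sublevel set estimate [13]: if a smooth real function satisfies $|h^{(j)}|\ge\lambda$ on an interval, $j\ge1$, then $|h|\le\eta$ there on a set of measure at most $C_j(\eta/\lambda)^{1/j}$. It shows that, for a sufficiently small $c_1>0$, the set $\{|g|<c_1\varepsilon^m\}$ is $\varepsilon$-thin for every $\varepsilon\in(0,1]$.

Split $M_T(\mathbb R)$ between this set and its complement. Theorem 2 gives

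$$\|T\|_2^2\le14\,\varepsilon\log(e/\varepsilon)\|T\|_1^2+c_1^{-2}\varepsilon^{-2m}\|f_T\|^2.\tag{18}$$

Take $T=\rho-\sigma$, so that $\|T\|_1\le2$. For small $\delta$, the choice $\varepsilon^{2m+1}=\delta^2/\log(2+1/\delta)$ gives (16). For other $\delta$ the bound is trivial.

In the case of rank $r$ we have $\|T\|_1^2\le2r\|T\|_2^2$. Take $\varepsilon=c_2/(r\log2r)$ with a small absolute constant $c_2$. The first term on the right of (18) is then at most $\frac12\|T\|_2^2$, and (17) follows. ∎

We turn to the converse. By (6),

$$\kappa(S_tz)=x_1x_2\,k^2+(x_1\dot x_2+\dot x_1x_2)\,k\omega+\dot x_1\dot x_2\,\omega^2.\tag{19}$$

Call $t$ *exceptional* if $x_1x_2=\dot x_1\dot x_2=0$, that is, if $S_t$ is diagonal or antidiagonal. Then $\kappa\circ S_t=\pm\kappa$, and $\delta(t)=\delta$ for every $Q$. No small $t\ne0$ is exceptional. For constant $\Omega>0$ the exceptional times are the multiples of a quarter of the period.

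**Theorem 4.** *Let $t$ be non-exceptional.*

*(i) If $Q$ has no atom, there are pairs of pure Gaussian states with $\delta\to0$ and $\delta(t)\ge c>0$.*

*(ii) If $\inf_{\mathbb R}|g|=0$, the ratio $\delta(t)/\delta$ is unbounded on pairs of states.*

*(iii) If $g$ has a real zero of order $n$, there are pairs of states with $0<\delta\to0$ and $\delta(t)\ge c\,\delta^{3/(4n+3)}$.*

*Proof.* (i) Suppose $x_1x_2\ne0$. The case $\dot x_1\dot x_2\neq0$ is the same with $k$ and $\omega$ interchanged. Choose $\rho$ so that $\rho(t)$ is the squeezed vacuum with
$$|\chi(t,z)|^2=\exp\big(-(k^2/r^2+r^2\omega^2)/2\big).$$
Let $X,Y$ be independent standard normal variables. By (4) and (6),
$$\|f_{\rho(t)}\|^2=\mathbb E\,g(XY)^2=:c_0^2>0,\qquad\|f_\rho\|^2=\mathbb E\,g(Z_r)^2,\qquad Z_r=\kappa\big(S_t(rX,Y/r)\big).$$
Use (19) and integrate over $X$ first. This gives $|\mathbb Ee^{i\tau Z_r}|\le(1+4\tau^2x_1^2x_2^2r^4)^{-1/4}$, which tends to zero as $r\to\infty$ for every $\tau\ne0$. Since $Q$ has no atom, the diagonal is a null set for $|Q|\otimes|Q|$. Therefore
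$$\|f_\rho\|^2=\iint\mathbb Ee^{i(\theta-\theta')Z_r}\,dQ(\theta)\,dQ(\theta')\longrightarrow0.$$

Let $\sigma$ be a phase space displacement of $\rho$. Then $\delta\le2\|f_\rho\|$. By the Riemann–Lebesgue lemma, $\delta(t)^2\to2c_0^2$ as the displacement tends to infinity with $r$ fixed. Choosing a large displacement for each $r$ proves (i).

For the other two parts, note that a Hermitian traceless $T$ with $\|T\|_1\le2$ is a difference of two states. For these states

$$\delta^2=\frac1{2\pi}\int g(\kappa(w))^2|\chi_T(w)|^2dw,\qquad\delta(t)^2=\frac1{2\pi}\int g(\kappa(S_t^{-1}w))^2|\chi_T(w)|^2dw.\tag{20}$$

The matrix $S_t^{-1}$ is neither diagonal nor antidiagonal. Hence $\kappa\circ S_t^{-1}$ is unbounded on a branch of each hyperbola $\kappa=a\ne0$, and its range there contains a half-line.

(ii) By (i) we may assume that $Q$ has an atom. By (15), every half-line contains a point where $|g|\ge c$, with a fixed $c>0$. So there are points $w_0\neq0$ with $g(\kappa(w_0))$ arbitrarily small and $|g(\kappa(S_t^{-1}w_0))|\ge c$.

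Take a smooth $\chi_T$ supported close to $\pm w_0$, with $\chi_T(-w)=\overline{\chi_T(w)}$. The operator $T$ has a Schwartz kernel and is Hermitian and traceless. After normalizing it, (20) gives (ii).

(iii) Let $a$ be the zero. Choose $w_0$ with $\kappa(w_0)=a$ and $g(\kappa(S_t^{-1}w_0))\ne0$. Fix a nonzero $b\in C_c^\infty(\mathbb R^2)$.

For $0<\eta\le1$, the operator with characteristic function $b(w/\eta)$ has trace norm at most $C$. Indeed, it is the integral of the coherent state projectors against the inverse Fourier transform of $b(w/\eta)e^{|w|^2/4}$. The $L_1$ norm of this weight is unchanged by a rescaling of $w$, and the functions $b(y)e^{\eta^2|y|^2/4}$ form a bounded set in $C_c^\infty$.

Let $e_1,e_2$ be a positively oriented orthonormal basis, with $e_1$ tangent to the hyperbola at $w_0$. Put $B_\varepsilon y=\varepsilon^{1/2}y_1e_1+\varepsilon y_2e_2$ and $\eta=\varepsilon^{3/4}$. Then $\det(B_\varepsilon/\eta)=1$. Conjugating the above operator by a metaplectic unitary and multiplying it by a displacement operator, we obtain $T_0$ with
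$$\|T_0\|_1\le C,\qquad|\chi_{T_0}(w)|=|b(B_\varepsilon^{-1}(w-w_0))|.$$

Take $T=(T_0+T_0^*)/C$. For small $\varepsilon$, the function $\chi_T$ is supported in two disjoint sets near $\pm w_0$, on which $\kappa-a=O(\varepsilon)$. By (20), $\delta\le C\varepsilon^{n+3/4}$ and $\delta(t)\ge c\,\varepsilon^{3/4}$. This proves (iii). ∎

Theorems 3 and 4 together give the classification.

**Corollary.** *For any non-exceptional $t$, the following properties of the solution map $f(0)\mapsto f(t)$ of (8) are equivalent:*

*(a) it is uniformly continuous on the tomograms of pure Gaussian states;*

*(b) it is Lipschitz on the tomograms of all pure states;*

*(c) it is Hölder on the tomograms of all states;*

*(d) the measure $Q$ has an atom.*

*The map is Lipschitz on the tomograms of all states if and only if $\inf_{\mathbb R}|g|>0$.*

## 6. Exponents for particular quantizations

The first two refinements use the Fourier transform $\hat M_T(\tau)=\int e^{i\tau x}dM_T(x)$. The idea of reducing integrals over hyperbolic regions to the dilation group occurs in [14].

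**Lemma 2.** *There is a complex measure $\beta$ of total variation at most $\|T\|_1^2$ such that, for $\tau>1$,*

$$\hat M_T(\tau)=\frac1{\sqrt{\tau^2-1}}\int\exp\Big(i\lambda\log\frac{\tau-1}{\tau+1}\Big)d\beta(\lambda).\tag{21}$$

*Proof.* Let $T=\sum s_j|\psi_j\rangle\langle\zeta_j|$ be the singular value decomposition. The functions
$$\Phi_{jl}(x,v)=\psi_j(x-\tfrac v2)\,\zeta_l(x+\tfrac v2),\qquad\Psi_{jl}(x,v)=\zeta_j(x-\tfrac v2)\,\psi_l(x+\tfrac v2)$$
are unit vectors in $L_2(\mathbb R^2)$. Apply the Plancherel formula in $k$ to (2) and shift $x$ by $\tau\omega/2$. This gives
$$\hat M_T(\tau)=\sum_{j,l}s_js_l\iint\Phi_{jl}(x,(\tau-1)\omega)\,\overline{\Psi_{jl}(x,(\tau+1)\omega)}\,dx\,d\omega.$$
Each integral equals $(\tau^2-1)^{-1/2}\langle\Psi_{jl},U_u\Phi_{jl}\rangle$, where $U_u\Phi(x,v)=e^{u/2}\Phi(x,e^uv)$ and $e^u=(\tau-1)/(\tau+1)$. Stone's theorem for the unitary group $U_u$ yields (21). ∎

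**The Jordan rule.** For an integer $N\geq2$ we have $1-(-1)^N\cos Nx\le2N^2\cos^2(x/2)$. Integrating against $M_T$ and using (21), we get

$$\|T\|_2^2\le\frac{\|T\|_1^2}{\sqrt{N^2-1}}+2N^2\|f_T\|^2.\tag{22}$$

With $N\asymp\delta^{-2/3}$ this gives $\|\rho-\sigma\|_2\le C\delta^{1/3}$, so the logarithm in (16) is absent here. By Theorem 4(iii), the exponent cannot exceed $3/7$.

**Rules with finitely many zeros.** In this case the exponent of Theorem 4(iii) is exact.

**Theorem 5.** *Suppose that $\liminf_{|x|\to\infty}|g(x)|>0$ and that the largest order of a real zero of $g$ is $n\ge1$. Then $\|\rho-\sigma\|_2\le C\delta^{3/(4n+3)}$ for all states. The same bound holds for $\delta(t)$, and the exponent is optimal at every non-exceptional time.*

*Proof.* The set $Z$ of real zeros is finite, and $|g(x)|\ge c\min(1,\mathrm{dist}(x,Z))^n$. Fix $b\in C_c^\infty((1,2))$ with $b\ge0$ and $\int b=1$. Put
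$$h(x)=\int b(v)e^{ivx}dv,\qquad h_N(x)=\sum_{a\in Z}h(N(x-a)).$$
The functions $h_N$ are uniformly bounded. For large $N$ we have $\mathrm{Re}\,h_N\ge1/2$ within a distance $c/N$ of $Z$. Hence

$$1\le2\,\mathrm{Re}\,h_N+CN^{2n}g^2\quad\text{on }\mathbb R.\tag{23}$$

By (21), $\int h(N(x-a))\,dM_T(x)$ is the $\beta$-integral of
$$J(\lambda)=\int\frac{b(v)\,e^{i\Theta(v)}}{\sqrt{N^2v^2-1}}\,dv,\qquad\Theta(v)=-Nav+\lambda\log\frac{Nv-1}{Nv+1}.$$
Here $a\ne0$, and $\Theta'=-Na+2\lambda N/(N^2v^2-1)$ is monotone on $[1,2]$. If $|\lambda|\le|a|N^2/8$, then $|\Theta'|\ge2|a|N/3$. Otherwise $|\Theta''|\ge|\lambda|/(2N)\ge|a|N/16$.

Van der Corput's lemma [15, Ch. VIII] bounds such an integral by $C\gamma^{-1/j}$ times the $C^1$ norm of the amplitude, provided that $|\Theta^{(j)}|\ge\gamma$ with $j=2$, or with $j=1$ and $\Theta'$ monotone. Our amplitude has norm $O(1/N)$. Thus $|J(\lambda)|\le CN^{-3/2}$ uniformly in $\lambda$.

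Integrating (23) against $M_T$ with $T=\rho-\sigma$ gives $\|T\|_2^2\le C(N^{-3/2}+N^{2n}\delta^2)$. For small $\delta$ take $N=\delta^{-4/(4n+3)}$. Optimality is Theorem 4(iii). ∎

For example, mix the Weyl and Born–Jordan rules with weights $1/10$ and $9/10$. Then $g$ has four simple real zeros, and the exact exponent is $3/7$.

**The Born–Jordan rule.** Here $Q$ is Lebesgue measure, so Theorem 4(i) rules out uniform stability. An energy bound restores it.

**Theorem 6.** *For the Born–Jordan rule, any two states in which the mean value of $(\hat q^2+\hat p^2)/2$ is at most $E$ satisfy*

$$\|\rho-\sigma\|_2\le C(E\delta)^{1/3}\tag{24}$$

*with an absolute constant $C$. The exponent of $\delta$ in (24) cannot be increased.*

*Proof.* Put $T=\rho-\sigma$ and $\chi=\chi_T$. Up to constant factors, $k\chi$, $\omega\chi$, $\partial_k\chi$ and $\partial_\omega\chi$ correspond to the commutators and anticommutators of $T$ with $\hat q$ and $\hat p$. We have $\|\hat q\rho\|_2^2\le\mathrm{Tr}\,\hat q\rho\hat q\le2E$, and likewise for $\hat p$ and for $\sigma$. Therefore

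$$\int\big(|z|^2|\chi|^2+|\nabla\chi|^2\big)dz\le CE.\tag{25}$$

Let $R$ be a positive odd multiple of $\pi$. Since $|z|^2\ge2|k\omega|$, we get $M_T(\{|x|>R\})\le CE/R$.

For each zero $a\in2\pi\mathbb Z\setminus\{0\}$ with $|a|<R$ put $\eta_a=(|a|/R)^{1/2}<1$. Let $B$ be the interval $[-R,R]$ with all the intervals $|x-a|<\eta_a$ removed. On $B$ we have $|g|\ge c/R$, so $M_T(B)\le CR^2\delta^2$.

To treat the removed intervals, compare $v(x)$ with $v(x\pm\eta)$. This gives, for $v\in H^1$,
$$\int_{|x-a|<\eta}|v|^2\le2\int_{\eta<|x-a|<2\eta}|v|^2+2\eta^2\int_{|x-a|<2\eta}|v'|^2.$$
At every point of the strip $|k\omega-a|<\eta_a$, either $k^2\ge|a|/2$ or $\omega^2\ge|a|/2$. In the first region, apply the inequality on the lines $k=\mathrm{const}$ with $x=k\omega$, and note that $\eta_a^2/k^2\le2/R$. In the second region use the lines $\omega=\mathrm{const}$.

The doubled strips are disjoint, and their outer parts correspond to $x\in B$. Summing over $a$ and using (25), we obtain
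$$\|T\|_2^2\le C\big(R^2\delta^2+E/R\big).$$
Since $E\ge1/2$ and $\delta\le\sqrt2$, we may choose $R\asymp(E/\delta^2)^{1/3}$. This gives (24).

For sharpness, let $\psi_0$ be the harmonic oscillator ground state and $z_r=(r,r)$. The unit vectors
$$(1+r^{-2})^{-1/2}\big(\psi_0\pm ir^{-1}D(z_r)\psi_0\big)$$
have bounded energy as $r\to\infty$. The difference $T$ of their projectors satisfies
$$\|T\|_2\asymp r^{-1},\qquad|\chi_T(z)|\le2r^{-1}\big(e^{-|z-z_r|^2/4}+e^{-|z+z_r|^2/4}\big).$$
As $|g(x)|\le\min(1,2/|x|)$, this gives $\delta=O(r^{-3})$. ∎

## 7. Conclusion

The tomogram of the driven oscillator obeys the closed equation (8), which determines it uniquely even when the quantization kernel has zeros. Stability depends on the measure $Q$ as follows.

| Quantization rule | Pure states | All states |
|---|---|---|
| $\inf\lvert g\rvert>0$ (Weyl) | Lipschitz | Lipschitz |
| an atom, $\inf\lvert g\rvert=0$ (Jordan) | Lipschitz | Hölder, not Lipschitz |
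| no atom (Born–Jordan) | not uniformly continuous | not uniformly continuous |

The positive estimates hold for every unitary dynamics. The negative ones hold for the driven oscillator at every non-exceptional time.

Two questions are not settled here. For rules with infinitely many zeros we have not found the best Hölder exponent on all states; for the Jordan rule it lies between $1/3$ and $3/7$. Also, the classification does not cover the weights $Q$ allowed in [2] that are distributions rather than measures.
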